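\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\eq{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}
\def\e{{\rm e}}

\begin{document}

\begin{center}
{\LARGE Adjoint $QCD_2$ and the Energy of Screened Charges\\}
\vspace{8mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Massless fermions screen heavy colour sources in $1+1$ dimensions, but analytic expressions for the non-abelian screened potential have relied on classical solutions or partial sums of diagrams. Here the potential is bounded from both sides using the full light-cone hamiltonian, with no Fock space truncation or large-$N$ limit. For any simple gauge group, any level $k$ and sources in any integrable representation, its large-distance value lies between $1$ and $4\sqrt{\ln 2}/\pi\approx1.06$ times Schwinger's abelian result, with $k$ shifted by the dual Coxeter number in the boson mass. For $SU(N)$ with an adjoint Majorana fermion, the potential between fundamental sources is determined to within $5\%$ at every distance and every $N\ge2$. Exchange of the non-abelian Schwinger boson overestimates its large-distance value by at least a third, and no dressed gluon propagator with positive spectral weight can reproduce it.
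\end{abstract}

\section{Introduction}

In two-dimensional QED with massless electrons the photon acquires a mass $\mu$ \cite{schwinger}, and the linear potential $\sigma L$ between two test charges becomes
\be
V(L)={\sigma\over\mu}\left(1-\e^{-\mu L}\right).\label{abelian}
\eq
This is exact because the current is a free field. Non-abelian currents are not free, and one would like to know how much of (\ref{abelian}) survives for them. This paper answers the question to an accuracy of a few per cent by means of inequalities.

The best-studied example is $SU(N)$ gauge theory with an adjoint Majorana fermion, quantised on the light-cone by Dalley and Klebanov \cite{dk}. Kutasov and Schwimmer \cite{ks} observed that for massless fermions the light-cone hamiltonian involves only the colour currents, so that the fermion representation enters mainly through the level $k$ of their affine algebra. Gross, Klebanov, Matytsin and Smilga \cite{gross} argued that massless adjoint fermions screen even fundamental sources. Potentials of the type (\ref{abelian}) were obtained from classical solutions of effective actions \cite{gross,amz,fs}.

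Dalley \cite{dalley} traced the screening to a non-abelian Schwinger boson of mass $g_N=\sqrt{g^2N/\pi}$. Summing the planar diagrams inside the vacuum polarization, he found (\ref{abelian}) with this mass,\footnote{The coordinate $x^1$ of ref.\cite{dalley} is half the separation $L$ of the sources.} and hence $V(\infty)=\pi g_N/2$. His calculation leaves out the Coulomb interactions of the coloured boson and its splitting into further bosons. No small parameter suppresses these processes.

The vanishing of the string tension has since been derived from non-invertible symmetries by Komargodski, Ohmori, Roumpedakis and Seifnashri \cite{kors}. It has also been seen in the continuous meson spectrum found by Dempsey, Klebanov and Pufu \cite{dkp}. These results do not give the potential itself. For $SU(2)$ the theory has been simulated on the lattice \cite{bpu}, and Dempsey and Lee \cite{dl} have recently computed $V(L)$ with tensor networks at finite lattice spacing. We know of no analytic determination with a controlled error.

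In this paper all interactions are kept. Let $h$ be the dual Coxeter number of the gauge group, let the sources transform in $R$ and $\overline R$ with quadratic Casimir $C$, and define
\be
\sigma={g^2C\over2},\qquad \mu^2={g^2(k+h)\over\pi},\qquad r=\mu L,\qquad V(L)={\sigma\over\mu}\,v(r).\label{units}
\eq
Section 2 shows that
\be
v(r)\ge1-\e^{-r},\qquad\qquad 1\le v(\infty)\le{4\sqrt{\ln2}\over\pi}<1.0601 .\label{A}
\eq
The lower bounds hold for every $R$, and the upper bound for every $R$ that is integrable at level $k$. Section 3 treats fundamental sources in adjoint $QCD_2$, where $\mu=\sqrt2\,g_N$. It gives an explicit function $v_*$, independent of $N$, such that
\be
v_*(r)\le v(r)\le1.1\,v_*(r)\qquad\mbox{for all } r>0 \mbox{ and all } N\ge2 .\label{B}
\eq
These are exact statements about the standard light-cone hamiltonian, eq.(\ref{ham}) below, which is taken as the definition of the theory.

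Several ingredients are borrowed. Static sources are put on the light-cone following Burkardt \cite{burk,dvs}. The Sugawara form of $P^+$ is familiar from boundstate calculations in the current basis \cite{afs}. Completing a Sugawara square with an impurity spin is Affleck's device for the Kondo problem \cite{affleck}. Our trial state is a product of two chiral vertex operators \cite{gw,tk}, and its norm is found by the method of Knizhnik and Zamolodchikov \cite{kz}. A shifted level also occurs in the semi-classical potential of ref.\cite{amz}, with a mass different from (\ref{units}).

\section{Massless $QCD_2$ and Heavy Sources.}

Let $G$ be a compact, simple, simply connected group of dimension $d$, with gauge lagrangian $-F^a_{\alpha\beta}F^{a\,\alpha\beta}/4g^2$. Long roots have length squared $2$, so that ${\rm Tr}\,T^aT^b=\delta^{ab}$ in the fundamental representation of $SU(N)$, as in refs.\cite{dalley,dkp}. Repeated colour indices are summed, also inside squared norms.

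We quantise on $x^+=0$ in the gauge $A_-=0$, where $x^\pm=(x^0\pm x^1)/\sqrt2$. Two sources at rest a distance $L$ apart are separated by $L$ in the coordinate $x=x^-/\sqrt2$. As usual in discretised light-cone quantisation, $x$ is given a period $\ell>L$, the fermions are antiperiodic, and the zero mode of the gauge field is omitted. The modes of the right-moving colour current act on the fermion Fock space and obey
\be
[J^a_m,J^b_n]={\rm i}f^{abc}J^c_{m+n}+km\,\delta^{ab}\delta_{m+n,0},\qquad J^{a\dagger}_n=J^a_{-n},\label{km}
\eq
with $J^a_n|0\ra=0$ for $n\ge0$. The sources, at $x=\pm L/2$, carry generators $T_1^a$ and $T_2^a$ acting on $R\otimes\overline R$. Their charge density has modes
\be
\rho^a_n=T^a_1\,\e^{{\rm i}\pi nL/\ell}+T^a_2\,\e^{-{\rm i}\pi nL/\ell},
\eq
which obey (\ref{km}) with $k=0$ and commute with the currents.

The energy in the rest frame of the sources, less their masses, is $(P^++P^-)/\sqrt2$ \cite{burk,dvs}. Here $P^+$ is the momentum of the light fermions and $P^-$ is the Coulomb energy of the total charge density (see eq.(4.7) of ref.\cite{dkp}). Thus
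\be
H={\pi\over\ell}\,L_0+{g^2\over\ell}\sum_{n>0}\left({\ell\over2\pi n}\right)^2(J^a_n+\rho^a_n)^\dagger(J^a_n+\rho^a_n),\label{ham}
\eq
where $L_0$ is the total mode number of the fermions. The ordering removes only a constant independent of the sources, and gives the vacuum zero energy in their absence.

The potential is the infimum of $\la H\ra$ over normalised states of finite $\la L_0\ra$ that are annihilated by $J^a_0+\rho^a_0$, taken as $\ell\to\infty$. We do not need to assume that this limit exists. Lower bounds will hold for the lower limit and upper bounds for the upper limit. The same convention applies to $r\to\infty$ in (\ref{A}).

Put $\Delta=2\pi/\mu\ell$ and write $p=n\Delta$ inside sums. In the units (\ref{units}),
\be
\hat H\equiv{\mu\over\sigma}H={\Delta\over\pi C}\left[(k+h)L_0+\sum_{n>0}{1\over p^2}(J^a_n+\rho^a_n)^\dagger(J^a_n+\rho^a_n)\right].\label{hhat}
\eq
The colour correlation of the sources in a given state is measured by
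\be
\tau=-{\la T^a_1T^a_2\ra\over C},\qquad|\tau|\le1,\qquad \la\rho^{a\dagger}_n\rho^a_n\ra=2C(1-\tau\cos pr).\label{tau}
\eq
Let $|s\ra$ be the normalised singlet in $R\otimes\overline R$. The unscreened state $|0\ra|s\ra$ has $\tau=1$ and gives the Coulomb bound
\be
v(r)\le{2\over\pi}\int_0^\infty dp\,{1-\cos pr\over p^2}=r .\label{coul}
\eq

For a lower bound we use the Sugawara inequality
\be
(k+h)L_0\ \ge\ {1\over2}J^a_0J^a_0+\sum_{n>0}J^{a\dagger}_nJ^a_n .\label{sug}
\eq
The difference of the two sides is $k+h$ times the coset Virasoro generator, which is non-negative, commutes with the currents and annihilates $|0\ra$ \cite{gko}. In particular (\ref{sug}) is an equality on the subspace ${\cal V}$ generated from $|0\ra$ by the currents.

Now define $b_n=1/(1+p^2)$ and $A^a_n=J^a_n+b_n\rho^a_n$. Expanding both sides, with no reordering, one checks that
\be
J^{a\dagger}_nJ^a_n+{1\over p^2}(J^a_n+\rho^a_n)^\dagger(J^a_n+\rho^a_n)
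=\left(1+{1\over p^2}\right)A^{a\dagger}_nA^a_n+{\rho^{a\dagger}_n\rho^a_n\over1+p^2}.\label{square}
\eq
The last term is the exchange of a boson of mass $\mu$. By (\ref{tau}), its contribution to $\la\hat H\ra$ is a Riemann sum for
\[
{2\over\pi}\int_0^\infty dp\,{1-\tau\cos pr\over1+p^2}=1-\tau\,\e^{-r}.
\]
Every normalised state $\Psi$ therefore satisfies
\be
\la\hat H\ra\ge1-\tau\,\e^{-r}+S+o(1),\qquad
S={\Delta\over\pi C}\sum_{n>0}\left(1+{1\over p^2}\right)\|A^a_n\Psi\|^2 .\label{master}
\eq
The term $o(1)$ vanishes as $\ell\to\infty$ uniformly in $\Psi$, because it depends on the state only linearly through $\tau$. Since $S\ge0$ and $\tau\le1$, we obtain the lower bounds in (\ref{A}).

In the abelian theory a coherent state makes $S$ vanish. In the non-abelian theory, $A^a_n\Psi=0$ for all $n>0$ would imply $(b_mb_n-b_{m+n})\rho^a_{m+n}\Psi=0$, as one sees by taking commutators. This obstruction disappears when $b_n$ is replaced by an exponential. We therefore look for a screening cloud $\Psi\in{\cal V}\otimes R\otimes\overline R$ with
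\be
J^a_n\Psi=-\e^{-cp}\rho^a_n\Psi\qquad(n\ge0),\label{cloud}
\eq
where the size $c>0$ is a variational parameter.

Such a state exists if $R$ is integrable at level $k$. This means $(\lambda,\theta)\le k$, where $\lambda$ is the highest weight of $R$ and $\theta$ is the highest root. To construct it, set $\Phi_0=|0\ra|s\ra$ and define $\Phi_m$, of mode number $m$, by its overlaps
\be
\la0|J^{a_1}_{n_1}\cdots J^{a_j}_{n_j}\,\Phi_m=(-1)^j\rho^{a_j}_{n_j}\cdots\rho^{a_1}_{n_1}|s\ra,
\qquad n_i>0,\quad\sum_in_i=m .\label{phi}
\eq
This defines a vector provided it respects all linear relations among the bras. The commutation relations are respected, because the positive modes of $J$ and $\rho$ obey the same algebra and the signs compensate for the reversal of order.

The remaining relations come from null vectors. The module ${\cal V}$ is unitary, hence irreducible. Its null vectors are spanned by the descendants, under negative modes, of the $G$-multiplet of $(J^{E_\theta}_{-1})^{k+1}|0\ra$ (ref.\cite{kac}, Corollary 10.4). Here $E_\theta$ is the highest root vector, and a superscript $E$ denotes the component along a generator $E$. So we need only $(\rho^E_1)^{k+1}|s\ra=0$ for every $E$ conjugate to $E_{-\theta}$. Since $T^E_2|s\ra=-T^E_1|s\ra$,
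\be
(\rho^E_1)^{k+1}|s\ra=\delta_1^{\,k+1}(T_1^E)^{k+1}|s\ra,\qquad\delta_n\equiv2{\rm i}\sin(n\Delta r/2).
\eq
This vanishes, because the spins in $R$ under the $SU(2)$ subgroup belonging to $\theta$ are at most $(\lambda,\theta)/2\le k/2$.

By construction $J^a_n\Phi_m=-\rho^a_n\Phi_{m-n}$ for $n>0$, where $\Phi_m=0$ for $m<0$. The same holds for $n=0$, since (\ref{phi}) is $G$-covariant. The equality in (\ref{sug}) then gives
\be
(k+h)\,m\,\|\Phi_m\|^2\le4C\sum_{j\le m}\|\Phi_j\|^2 .
\eq
Successive partial sums on the right thus have ratio $1+O(1/m)$, and $\|\Phi_m\|$ grows at most as a power of $m$. Hence $\Psi=\sum_m\e^{-cm\Delta}\Phi_m$ is a normalisable singlet of finite $\la L_0\ra$ which obeys (\ref{cloud}).

Its energy follows at once from (\ref{cloud}), the equality in (\ref{sug}), and (\ref{tau}). The $J_0$ term is $O(\Delta)$, so
\be
\la\hat H\ra={2\over\pi}\,[\,W(0)-\tau W(r)\,]+o(1),\label{trial}
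\eq
where
\[
W(r)=\int_0^\infty dp\left[\e^{-2cp}+{(1-\e^{-cp})^2\over p^2}\right]\cos pr .
\]
Write $(1-\e^{-cp})^2/p^2=\int_0^{2c}dt\,\min(t,2c-t)\,\e^{-tp}$ and do the $p$-integral first. Both contributions to $W$ are then seen to be positive, and
\begin{gather}
W(0)={1\over2c}+2c\ln2,\qquad W(r)={2c\over4c^2+r^2}+r\,\Omega\!\left({r\over2c}\right),\label{W}\\
\Omega(\xi)={1\over2\xi}\ln{4+4\xi^2\over1+4\xi^2}+\arctan{1\over\xi}-2\arctan{1\over2\xi}>0 .\nonumber
\end{gather}
The minimum of $W(0)$ is $2\sqrt{\ln2}$, at $c=1/(2\sqrt{\ln2})$. Since $|\tau|\le1$ and $W(r)\to0$ as $r\to\infty$, the upper bound in (\ref{A}) follows.

The energy of screened sources therefore obeys Casimir scaling to about $6\%$ over all integrable representations. In adjoint $QCD_2$ these are the representations whose Young diagrams have at most $N$ columns, and they include every $N$-ality.

\section{Adjoint $QCD_2$ and the Static Potential.}

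At finite distance both bounds can be sharpened by controlling $\tau$. We now take $G=SU(N)$ with one adjoint Majorana fermion and fundamental sources, so that
\[
k=h=N,\qquad d=N^2-1,\qquad C=d/N .
\]
The states $|s\ra$ and $|a\ra=\sqrt N\,T_1^a|s\ra$ form an orthonormal basis for the sources. With $\Pi=|s\ra\la s|$ one has $T_1^aT_2^a=-C\,\Pi+(1-\Pi)/N$ and
\be
\la s|\rho^a_n={\delta_n\over\sqrt N}\,\la a|,\qquad\la a|\rho^a_n={d\,\delta_n\over\sqrt N}\,\la s| .\label{rho}
\eq
It follows that
\be
\rho^{a\dagger}_n\Pi\rho^a_n={|\delta_n|^2\over N}(1-\Pi),\qquad
\rho^{a\dagger}_n\rho^a_n=2N(1-\Pi)-|\delta_n|^2\,T_1^aT_2^a .\label{rho2}
\eq

First we calculate $\tau$ exactly in the cloud (\ref{cloud}). Let $z=\e^{-2c\Delta}$. For any operator $O$ on the sources, $\la\Psi|O|\Psi\ra=\sum_mz^m\la\Phi_m|O|\Phi_m\ra$. Inserting the Sugawara form of $L_0$ gives
\be
2Nz{d\over dz}\la\Psi|O|\Psi\ra={1\over2}\la\Psi|\rho^a_0O\rho^a_0|\Psi\ra+\sum_{n>0}z^n\la\Psi|\rho^{a\dagger}_nO\rho^a_n|\Psi\ra .\label{kzeq}
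\eq
Define $\kappa=\coth c\Delta$ and an angle $0<\phi<\pi/2$ by
\be
\tan\phi={\sin(\Delta r/2)\over\sinh c\Delta}.\label{angle}
\eq
Summing geometric series and changing variables, we have
\[
{1\over2}+\sum_{n>0}z^n={\kappa\over2},\qquad\sum_{n>0}z^n|\delta_n|^2=\kappa\sin^2\phi,\qquad
z{d\over dz}={\kappa\over2}\sin\phi\cos\phi\,{d\over d\phi}.
\]
Put $Z=\|\Psi\|^2$, $Z_0=\|\Pi\Psi\|^2$, $Z_1=Z-Z_0$, $D=\tau Z=Z_0-Z_1/d$ and $\epsilon=1/N^2$. By (\ref{rho2}), the choices $O=\Pi$ and $O=1$ in (\ref{kzeq}) yield
\be
{dZ_0\over d\phi}=\epsilon\,Z_1\tan\phi,\qquad
{dZ\over d\phi}={Z_1\over\sin\phi\cos\phi}+(1-\epsilon)D\tan\phi .
\eq
Substitute $Z_1=(1-\epsilon)Y\tan\phi$, so that $Z=D+Y\tan\phi$ and $Z_0=D+\epsilon Y\tan\phi$. The equations become
\be
{dY\over d\phi}=D-\epsilon Y\tan\phi,\qquad{dD\over d\phi}=-\epsilon Y-\epsilon D\tan\phi ,
\eq
which are regular at $\phi=0$. As $z\to0$ we have $Z_0\to1$ and $Z_1=O(z)=O(\phi^2)$, so the initial values are $D=1$, $Y=0$. The solution is
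\[
D=(\cos\phi)^\epsilon\cos(\phi/N),\qquad Y=N(\cos\phi)^\epsilon\sin(\phi/N).
\]
Therefore
\be
\tau={1\over1+N\tan\phi\,\tan(\phi/N)}\ \ge\ {1\over2\sec\phi-1}.\label{tauexact}
\eq
The inequality holds because $N\tan(\phi/N)$ decreases with $N$, and the right side is the value at $N=2$.

Since $\tau$ and $W(r)$ are positive, (\ref{trial}) now gives
\be
v(r)\le{4\sqrt{\ln2}\over\pi}\qquad\mbox{for all } r.\label{plateau}
\eq
More generally, $\tan\phi\to\xi=r/2c$ as $\ell\to\infty$. Eqs.(\ref{trial}), (\ref{W}) and (\ref{tauexact}) show that for every $\xi>0$ and $N\ge2$,
\be
v(r)\le{K(\xi)\over r}+U(\xi)\,r,\label{upper}
\eq
where
\[
K={2\xi\over\pi}\left(1-{\tau_2\over1+\xi^2}\right),\qquad
U={2\over\pi}\left({\ln2\over\xi}-\tau_2\,\Omega(\xi)\right),\qquad
\tau_2={1\over2\sqrt{1+\xi^2}-1}.
\]

Next we improve the lower bound. To reach $1-\e^{-r}$ in (\ref{master}) a state would need both $S=0$ and $\tau=1$. But the cloud carries colour, so screening must take the sources out of the singlet. We now turn this into an inequality between $S$ and $\tau$.

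Write an arbitrary normalised state as $\Psi=\chi|s\ra+\chi^a|a\ra$, with $\chi$ and $\chi^a$ in the fermion Fock space. Put $w=\|\chi\|^2$ and $\eta=\|\chi^a\|^2/d$. Then
\be
\tau=w-\eta,\qquad1-\tau=N^2\eta .\label{weta}
\eq
By (\ref{rho}), two orthogonal components of $A^a_n\Psi$ are
\begin{align}
\alpha^a_n&=\la s|A^a_n\Psi=J^a_n\chi+{b_n\delta_n\over\sqrt N}\,\chi^a,\nonumber\\
\gamma_n&={1\over\sqrt d}\,\la a|A^a_n\Psi={1\over\sqrt d}\left(J^a_n\chi^a+{d\,b_n\delta_n\over\sqrt N}\,\chi\right),\label{comp}
\end{align}
so that $\|A^a_n\Psi\|^2\ge\|\alpha^a_n\|^2+\|\gamma_n\|^2$. Call their contributions to $S$ respectively $S_\alpha$ and $S_\gamma$. Thus $S_\alpha+S_\gamma\le S$.

Introduce the smeared current $X^a=\sum_{n>0}x_nJ^a_n$, with $x_n=\delta_n^*\,b_n/n$. Because $x_n=O(n^{-3})$, both $X^a$ and $X^{a\dagger}$ are defined on states of finite $\la L_0\ra$. We have
\be
\beta\equiv\sum_{n>0}x_nb_n\delta_n=\sum_{n>0}n|x_n|^2,\qquad[X^a,X^{a\dagger}]=Nd\,\beta .\label{beta}
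\eq
Also $p/(1+p^2)\le1/2$ gives $\sum_n|x_n|^2p^2/(1+p^2)\le\Delta\beta/2$. Multiply (\ref{comp}) by $x_n$, sum over $n$ and use the Cauchy--Schwarz inequality. The result is
\be
\left\|X^a\chi+{\beta\over\sqrt N}\chi^a\right\|^2\le{\pi C\beta\over2}S_\alpha,\qquad
\left\|X^a\chi^a+{d\,\beta\over\sqrt N}\chi\right\|^2\le{\pi Cd\,\beta\over2}S_\gamma .\label{two}
\eq

Now estimate $I=|\la\chi|X^a\chi^a\ra|$ in two ways. The second inequality in (\ref{two}) gives
\[
I\ge{d\,\beta w\over\sqrt N}-\sqrt{\pi Cd\,\beta\,wS_\gamma/2}\ .
\]
On the other hand $I\le\sqrt{d\eta}\,\|X^{a\dagger}\chi\|$, and $\|X^{a\dagger}\chi\|^2=\|X^a\chi\|^2+Nd\,\beta w$ by (\ref{beta}). The first inequality in (\ref{two}) and the triangle inequality then give
\[
I\le\sqrt{d\eta}\left[\sqrt{\beta^2d\eta/N+Nd\,\beta w}+\sqrt{\pi C\beta S_\alpha/2}\,\right].
\]
Combine the two estimates and divide by $d\sqrt{\beta/N}$. Using $CN=d$ and (\ref{weta}), we find
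\be
\sqrt\beta\,w-\sqrt{\beta\eta^2+w(1-\tau)}\ \le\ \sqrt{\pi wS_\gamma\over2}+\sqrt{\pi\eta S_\alpha\over2}
\ \le\ \sqrt{\pi(w+\eta)S\over2}\ .\label{key}
\eq

Suppose $\tau\ge0$, that is $w\ge\eta$. The left side of (\ref{key}) is then non-decreasing in $\beta$, so $\beta$ may be replaced by $\bar\beta=\min(\beta,4)$. Since $\bar\beta\le N^2$, we have $\bar\beta\eta^2\le\eta(1-\tau)$. Also $w^2\ge w^2-\eta^2=\tau(w+\eta)$. A factor $\sqrt{w+\eta}$ now cancels, leaving the required inequality
\be
\sqrt{\bar\beta\tau}\le\sqrt{1-\tau}+\sqrt{\pi S/2}\ ,\label{tradeoff}
\eq
in which $N$ no longer appears.

For any $u>0$, (\ref{tradeoff}) and the Cauchy--Schwarz inequality give $\bar\beta\tau\le(1/u+\pi/2)\,[\,u(1-\tau)+S\,]$. Hence
\[
1-\tau\,\e^{-r}+S\ \ge\ 1-u+\tau\left[u+{\bar\beta u\over1+\pi u/2}-\e^{-r}\right].
\]
Choose $u$ so that the square bracket vanishes. If instead $\tau<0$, the left side already exceeds $1$. In both cases (\ref{master}) gives
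\be
v(r)\ge1-u(r),\qquad\mbox{where}\qquad u+{\bar\beta(r)\,u\over1+\pi u/2}=\e^{-r},\quad u>0 .\label{lower}
\eq
Here $\beta(r)$ is the $\ell\to\infty$ limit of the sum (\ref{beta}),
\begin{align}
\beta(r)&=2\int_0^\infty dp\,{1-\cos pr\over p(1+p^2)^2}\nonumber\\
&=2\gamma_E+2\ln r+\left(1-{r\over2}\right)\e^rE_1(r)-\left(1+{r\over2}\right)\e^{-r}\,{\rm Ei}(r),\label{betar}
\end{align}
with $\gamma_E$ Euler's constant and $E_1$, ${\rm Ei}$ the exponential integrals. The derivative $\beta'(r)$ is the sine transform of a positive decreasing function, so it is positive. Consequently $1-u(r)$ increases with $r$.

It remains to show that (\ref{upper}) and (\ref{lower}) are close at every distance. A scaling argument reduces this to a few evaluations. At fixed $\ell/L$ the operators $\rho^a_n$ do not depend on $L$, so by (\ref{ham}) $LH$ is a linear function of $L^2$. Its infimum is therefore a non-negative concave function of $L^2$. Letting $\ell/L\to\infty$, we conclude that lower bounds on $rv(r)$ may be interpolated linearly in $r^2$.

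Define $v_*$ as follows. At the right endpoints of the intervals in Table 1 it is $1-u(r)$, rounded down as shown. Between these points, and between the first of them and the origin, $rv_*(r)$ is linear in $r^2$, and it vanishes at $r=0$. For $r\ge5/2$ we set $v_*=0.9675$. By concavity, and by the monotonicity of $1-u$, we have $v\ge v_*$ everywhere.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|ccc|cc}
 & \multicolumn{2}{c|}{right endpoint} & \multicolumn{3}{c|}{upper bound} & \multicolumn{2}{c}{ratio}\\
interval in $r$ & $\beta$ & $v_*$ & $\xi$ & $K$ & $U$ & left & right\\ \hline
$[0,1/4]$   & 0.0305 & 0.2318 & --  & 0      & 1      & 1.079 & 1.079\\
$[1/4,1/2]$ & 0.1159 & 0.4283 & 1/6 & 0.0057 & 0.8928 & 1.062 & 1.069\\
$[1/2,3/4]$ & 0.2452 & 0.5888 & 1/3 & 0.0399 & 0.7670 & 1.082 & 1.068\\
$[3/4,1]$   & 0.4068 & 0.7126 & 1/2 & 0.1123 & 0.6495 & 1.082 & 1.070\\
$[1,3/2]$   & 0.7883 & 0.8647 & 3/4 & 0.2738 & 0.5089 & 1.099 & 1.094\\
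$[3/2,2]$   & 1.1998 & 0.9352 & 6/5 & 0.6166 & 0.3503 & 1.084 & 1.079\\
$[2,5/2]$   & 1.6047 & 0.9675 & 5/3 & 0.9638 & 0.2595 & 1.071 & 1.070
\end{tabular}
\caption{Values of the closed expressions (\ref{upper}), (\ref{lower}) and (\ref{betar}). The first row uses the Coulomb bound (\ref{coul}). The last two columns give $(K/r+Ur)/v_*$ at the ends of each interval. $K$, $U$ and the ratios are rounded up.}
\end{table}

On each interval $(K+Ur^2)/(rv_*)$ is a ratio of two linear functions of $r^2$. It is therefore largest at an endpoint, where the table shows it to be below $1.1$. For $r\ge5/2$, (\ref{plateau}) gives $v/v_*<1.0601/0.9675<1.1$. This proves (\ref{B}). The function $1.05\,v_*$ thus gives the potential with an error of at most $5\%$.

We can now compare with the Schwinger boson potential of ref.\cite{dalley}, which in our units is $\sqrt2\,(1-\e^{-r/\sqrt2})$. At $r=1/2$ it equals $0.421$, below the lower bound $0.428$. At $r=2$ it equals $1.070$, above the upper bound $1.001$. At large $N$, (\ref{A}) reads
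\be
1.11\,g_N<{\pi\over2\sqrt2}\,g_N\ \le\ V(\infty)\ \le\ \sqrt{2\ln2}\;g_N<1.18\,g_N ,
\eq
while boson exchange gives $\pi g_N/2\approx1.57\,g_N$, too large by between $33\%$ and $42\%$.

The discrepancy cannot be removed by changing the mass of the boson, or by adding further states to the vacuum polarization. Exchange of one dressed gluon with positive spectral weight $d\omega(\nu)$ at mass $\nu\mu$ would give
\be
v(r)=\int d\omega(\nu)\,{1-\e^{-\nu r}\over\nu}.\label{kl}
\eq
As $r\to0$, the integral (\ref{betar}) gives $\beta=r^2/2+o(r^2)$. Then (\ref{coul}) and (\ref{lower}) become
\be
r-{\pi\over\pi+2}\,{r^2\over2}+o(r^2)\ \le\ v(r)\ \le\ r .
\eq
By monotone convergence, applied to $v/r$ and to $(r-v)/r^2$, this requires $\int d\omega=1$ and $\int\nu\,d\omega\le\pi/(\pi+2)$. Eq.(\ref{plateau}) requires $\int d\omega/\nu\le4\sqrt{\ln2}/\pi$. The Cauchy--Schwarz inequality would then give
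\be
1\le\int\nu\,d\omega\int{d\omega\over\nu}\le{4\sqrt{\ln2}\over\pi+2}<0.65 ,
\eq
which is false. So for no $N\ge2$ does the potential have the form (\ref{kl}).

\section{Summary.}

The potential between heavy sources in massless $QCD_2$ has been bounded using only the current algebra of the light-cone hamiltonian. Schwinger's formula, with $\mu^2=g^2(k+h)/\pi$, is a lower bound at every distance. For integrable representations, a cloud made of two affine primary fields comes within about $6\%$ of it at large distance. In adjoint $QCD_2$ the fundamental potential is fixed to $5\%$ for all distances and all $N$. It turns over from the Coulomb line to its plateau more sharply than any exchange of a single dressed gluon with positive spectral weight.

The lower bounds also hold for massive fermions, since the mass term in $P^-$ is non-negative. The method does not give the exponential rate at which the plateau is approached, and we have proved no bound on the plateau from above for non-integrable representations. The equivalence of (\ref{ham}) with equal-time quantisation has been assumed, as is usual, and the bounds offer a sharp test of it. For $SU(2)$, in terms of the coupling $\tilde g=\sqrt2\,g$ used in ref.\cite{dl}, they predict $0.469\,\tilde g<V(\infty)<0.499\,\tilde g$ in the continuum limit.

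\end{document}
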